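# Sparse supports of hypergraphs are hard to find, even when an outerplanar one exists

Claude

*Autonomous unpublished manuscript*

## Abstract

A support of a hypergraph is a graph on its vertices in which every hyperedge induces a connected subgraph. We prove that, for every fixed $t\ge4$, it is NP-hard to distinguish hypergraphs that have an outerplanar support from hypergraphs all of whose supports contain a $K_t$ minor. This settles the complexity of recognising outerplanar supports and supports of treewidth two. It also gives NP-hardness for every proper minor-closed class that contains the outerplanar graphs.

We then determine how well a support of small treewidth can be approximated. If an $n$-vertex hypergraph has a support of fixed treewidth $k\ge2$, one of treewidth $O(\log n/\log\log n)$ can be found in polynomial time. Under the Exponential Time Hypothesis, this is optimal up to a constant factor.

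Finally, for non-piercing subgraphs of a graph of treewidth $t$, we show that the worst-case treewidth of an optimal primal, dual or intersection support is $\Theta(2^t/\sqrt t)$. The previous bound for intersection supports was doubly exponential.

## 1. Introduction

Let $H=(V,\mathcal E)$ be a hypergraph. A graph $Q$ on $V$ is a *support* of $H$ if $Q[e]$ is connected for every $e\in\mathcal E$. Write $\operatorname{stw}(H)$ for the minimum treewidth of a support. Sparse supports are used in hypergraph drawing, network design, combinatorial auctions and the analysis of local search. The basic algorithmic question is whether one can find a sparse support when it exists.

### Previous results

Supports that are trees [16], paths or cycles [5], or cacti [4] can be found in polynomial time.

Johnson and Pollak [13] proved that deciding the existence of a planar support is NP-complete. Devine [8] recently showed this for linear 3-uniform hypergraphs. Buchin, van Kreveld, Meijer, Speckmann and Verbeek [5] proved hardness for 2-outerplanar supports. As observed in [2], their work also shows that it is hard to distinguish having a 3-outerplanar support from having no planar support. Gottlob and Greco [10] proved that deciding $\operatorname{stw}(H)\le3$ is NP-hard.

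Two cases at the boundary remained open.

* **Outerplanar supports.** The question was left open in [5], solved for a special class of hypergraphs in [4], and raised again by Raman and Singh [14].
* **Supports of treewidth two.** Conitzer, Derryberry and Sandholm [6] asked about this case in 2004, calling supports *item graphs*.

For approximation, the standard recursion on balanced separators finds a support of treewidth $O(k\log n)$ when $\operatorname{stw}(H)\le k$. We know of no better upper bound, and of no earlier result excluding a constant-factor approximation for fixed $k$.

Raman and Singh [14] studied hypergraphs defined by non-piercing subgraphs of a graph of treewidth $t$ (see Section 6 for definitions). They constructed primal, dual and intersection supports of treewidth $O(2^t)$, $O(2^{4t})$ and $2^{O(2^t)}$, respectively. They also proved lower bounds of order $2^{t/2}/\sqrt t$. They asked whether the exponent $4t$ can be reduced to $t$, and conjectured a single-exponential bound for intersection supports.

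### New results

**Theorem 1.** For every fixed $t\ge4$, it is NP-hard to distinguish between the following two cases for a hypergraph $H$:

* $H$ has an outerplanar support;
* every support of $H$ contains $K_t$ as a minor.

**Corollary 2.** Let $\mathcal C$ be any graph class that contains all outerplanar graphs and excludes some fixed minor. Deciding whether a hypergraph has a support in $\mathcal C$ is NP-hard. In particular, deciding the existence of an outerplanar support is NP-complete, and so is deciding $\operatorname{stw}(H)\le k$ for every fixed $k\ge2$.

The corollary follows by choosing $t$ so that no graph in $\mathcal C$ has a $K_t$ minor. It answers both open questions. It also contains the NP-hardness of planar, 2-outerplanar and treewidth-three supports as special cases.

By Theorem 1, unless P = NP, no polynomial-time algorithm returns a support whose treewidth is bounded by a function of the optimum. The next theorem gives the correct dependence on the number $n$ of vertices. Logarithms are to base 2, and ETH is the Exponential Time Hypothesis.

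**Theorem 3.**

(a) Given $H$ and $k\ge1$, one can in time $n^{O(k)}\operatorname{poly}(|\mathcal E|)$ either correctly report that $\operatorname{stw}(H)>k$, or find a support together with a tree decomposition of width
$$O\!\left(k\,\frac{\log n}{\log\log n}\right).$$

(b) Assuming ETH, no polynomial-time algorithm distinguishes hypergraphs with an outerplanar support from those in which every support has a clique minor of order at least
$$\frac{\log n}{5\log\log n}.$$

Outerplanar graphs have treewidth at most 2, and a $K_t$ minor forces treewidth at least $t-1$. So under ETH, part (a) is optimal up to a constant factor for every fixed $k\ge2$.

Our last theorem resolves both quantitative questions of [14].

**Theorem 4.** The intersection hypergraph of two non-piercing families in a graph of treewidth at most $t$ has a support of treewidth at most
$$30\binom{t+1}{\lfloor (t+1)/2\rfloor}=O(2^t/\sqrt t).$$
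This is optimal up to a constant factor, already for primal hypergraphs and for dual hypergraphs.

### The idea of the hardness proof

We first consider constraints of the form "vertex $p$ has a neighbour in the set $\Lambda$". For such constraints it is hard to tell whether they can be met by a path or whether they force a $K_t$ minor (Section 3).

A hyperedge cannot directly express such a constraint, because it must also connect the unused members of $\Lambda$. We therefore enforce the constraints recursively (Section 4). Below every constraint we hang a new copy of the whole system, to depth $t$. A support that meets all constraints in one copy has a $K_t$ minor there. A support that violates a constraint in every copy must make $t$ copies along one branch pairwise adjacent, which again gives a $K_t$ minor.

## 2. Conventions

Empty hyperedges are ignored. For $U\subseteq V$, define two hypergraphs on $U$:

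* $H[U]$ has the hyperedges of $H$ that are contained in $U$;
* the *trace* $H|_U$ has the hyperedges $e\cap U$ for $e\in\mathcal E$.

Put $H-X=H[V\setminus X]$. Thus deleting $X$ deletes every hyperedge that meets $X$. The *components* of a hypergraph are the vertex sets of the components of the graph that joins two vertices whenever they share a hyperedge.

We reduce from satisfiability of CNF formulas with nonempty clauses in which each variable occurs at most three times. Call these formulas *restricted*, and let $\ell$ denote the total number of literal occurrences.

Tovey's reduction [17] replaces the occurrences of a variable by distinct variables tied together by a cycle of implications. It turns a 3-CNF formula into an equisatisfiable restricted formula of linear size. So restricted satisfiability is NP-hard. By the Sparsification Lemma [12], under ETH it has no $2^{o(\ell)}$-time algorithm.

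## 3. Demand systems

A *demand* on a finite set $W$ is a pair $(p,\Lambda)$ with $p\in W$ and $\emptyset\ne\Lambda\subseteq W\setminus\{p\}$. We write it as $p\to\Lambda$ and call $p$ its *owner*. A graph on $W$ *satisfies* this demand if $p$ has a neighbour in $\Lambda$.

**Lemma 5.** Given a restricted formula $\varphi$ and $t\ge4$, one can construct in time polynomial in $\ell$ and $t$ a set $W$ and a set $D$ of demands on $W$, with $t\le|W|<6t^2\ell$ and $|D|<6t^2\ell$, such that:

1. if $\varphi$ is satisfiable, some path with vertex set $W$ satisfies all demands;
2. if $\varphi$ is unsatisfiable, every graph on $W$ satisfying all demands has a $K_t$ minor.

**Proof.** Let $C_1,\dots,C_m$ be the clauses, regarded as disjoint sets of literal occurrences. List the occurrences as $o_1,\dots,o_\ell$, variable by variable. If a variable occurs three times and with both signs, put its minority sign in the middle. Then any two complementary occurrences are consecutive in the list.

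*The gadget.* Its vertices are
$$f_0,\dots,f_\ell,\qquad o_1,\dots,o_\ell,\qquad c_0,\dots,c_m.$$
Its demands are:

* **(D1)** $f_{i-1}\to\{f_i,o_i\}$ and $f_i\to\{f_{i-1},o_i\}$, for $1\le i\le\ell$;
* **(D2)** $f_i\to\{o_i,o_{i+1}\}$, whenever $o_i$ and $o_{i+1}$ are complementary;
* **(D3)** $c_{j-1}\to C_j$, for $1\le j\le m$;
* **(D4)** $o_i\to\{f_i,c_j\}$, where $C_j$ is the clause containing $o_i$.

Routing a path through one literal of each clause is an idea familiar from the problem of paths avoiding forbidden pairs [9].

Suppose $\varphi$ is satisfiable. Fix a satisfying assignment and select one true occurrence $s_j$ in each clause $C_j$. Form the path
$$c_0,s_1,c_1,s_2,\dots,s_m,c_m.$$
Form a second path from $f_0,f_1,\dots,f_\ell$ by inserting each unselected $o_i$ between $f_{i-1}$ and $f_i$. These two paths partition the gadget and satisfy (D1), (D3) and (D4). They satisfy (D2) because two complementary occurrences cannot both be selected.

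Suppose instead that $\varphi$ is unsatisfiable, and take any graph on the gadget that satisfies its demands. We claim:

$$c_0,f_0,f_1,\dots,f_\ell\ \text{ lie in one component.}\tag{1}$$

By (D1), the vertices $f_{i-1}$ and $f_i$ are either adjacent or both adjacent to $o_i$. So all the $f_i$ lie in one component $K$. Suppose $c_0$ lies in another component $K'$.

If $c_{j-1}\in K'$, then (D3) gives an occurrence $s_j\in C_j\cap K'$. This occurrence has no neighbour in $K$, so (D4) gives $c_j\in K'$. By induction, $K'$ contains an occurrence from every clause. Since $\varphi$ is unsatisfiable, two of these are complementary, say $o_i$ and $o_{i+1}$. By (D2), one of them is adjacent to $f_i\in K$. This contradiction proves (1).

*The full system.* Take a disjoint copy $\Gamma^{ab}$ of the gadget for each ordered pair of distinct $a,b\in\{1,\dots,t\}$. Add the following demands, each of which forces one edge.

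* For each $a$, order the copies $\Gamma^{ab}$ by $b$. For consecutive copies $\Gamma^{ab},\Gamma^{ab'}$, add $f_\ell^{ab}\to\{f_0^{ab'}\}$.
* For each $a<b$, add $c_0^{ab}\to\{c_0^{ba}\}$.

There are $t(t-1)$ copies. Each has at most $5\ell$ vertices, and these own at most $6\ell$ demands. This gives the size bounds.

If $\varphi$ is satisfiable, use the two paths above in every copy and add the forced edges. These edges concatenate the $f$-paths for each $a$ and join the $c$-paths in pairs at their ends. The result is a disjoint union of paths that covers $W$ and satisfies $D$. Join them end to end into one path.

If $\varphi$ is unsatisfiable, let $F$ satisfy $D$. Demands (D1)–(D4) are internal to each copy, so (1) holds in the subgraph induced by that copy. Hence, for each $a$, the subgraph induced by $\bigcup_{b\ne a}\Gamma^{ab}$ has a component that contains every $c_0^{ab}$. These $t$ connected sets are disjoint, and the edges $c_0^{ab}c_0^{ba}$ make them pairwise adjacent. They form a $K_t$ minor. ∎

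## 4. From demands to hyperedges

### 4.1 The construction

Let $(W,D)$ be given by Lemma 5. A *node* is a word over the alphabet $D$ of length at most $t-1$. The nodes form a rooted tree. Its root is the empty word, and the children of a word $\nu$ of length less than $t-1$ are the words $\nu d$ with $d\in D$.

For each node $\nu$, take a new copy
$$W_\nu=\{p_\nu:p\in W\}$$
of $W$, called its *block*. Let $V_\nu$ be the union of the blocks of $\nu$ and all its descendants.

The *territory* of $p$ at $\nu$ is
$$T_\nu(p)=\{p_\nu\}\ \cup\bigcup_{d\text{ owned by }p}V_{\nu d}.$$
If $\nu$ is a leaf, this is just $\{p_\nu\}$. The territories at $\nu$ partition $V_\nu$.

For a non-root node $\mu=\nu d$, where $d=(p,\Lambda)$, put
$$L_\mu=\bigcup_{q\in\Lambda}T_\nu(q).$$

The vertex set of the hypergraph $H(\varphi,t)$ is the union of all blocks. Its hyperedges are:

* **(E1)** every territory $T_\nu(p)$;
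* **(E2)** for every descending path $\nu_0,\nu_1,\dots,\nu_s$ in the tree, with $s\ge0$, the set
$$W_{\nu_0}\cup L_{\nu_1}\cup L_{\nu_2}\cup\dots\cup L_{\nu_s}\cup W_{\nu_s}.$$

The path in (E2) may start at any node. Taking $s=0$ shows that every block is a hyperedge.

The number of vertices satisfies
$$n\le |W|(|D|+1)^{t-1}\le(6t^2\ell)^t.\tag{2}$$
There are $n$ territories. At most $t\le|W|$ descending paths end at any node, so there are at most $n$ hyperedges of type (E2). The hypergraph can be written down in time polynomial in $n$.

### 4.2 Unsatisfiable formulas

**Lemma 6.** If $\varphi$ is unsatisfiable, every support $Q$ of $H(\varphi,t)$ has a $K_t$ minor.

**Proof.** Call a non-root node $\mu$ *served* if $Q$ has an edge between $V_\mu$ and $L_\mu$.

*Case 1: all children of some non-leaf node $\nu$ are served.* Define a graph $F$ on $W$ by joining $p$ and $q$ when $Q$ has an edge between $T_\nu(p)$ and $T_\nu(q)$. These territories are disjoint, and they are connected by (E1). So $F$ is a minor of $Q$.

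Let $d=(p,\Lambda)\in D$. Since $\nu d$ is served and $V_{\nu d}\subseteq T_\nu(p)$, the vertex $p$ has a neighbour in $\Lambda$ in $F$. Thus $F$ satisfies $D$, and it has a $K_t$ minor by Lemma 5.

*Case 2: every non-leaf node has an unserved child.* Then there is a root-to-leaf path $\nu_0,\dots,\nu_{t-1}$ on which every non-root node is unserved. The blocks $W_{\nu_0},\dots,W_{\nu_{t-1}}$ are disjoint and connected in $Q$. We show that they are pairwise adjacent.

Fix $i<j$. The hyperedge
$$W_{\nu_i}\cup L_{\nu_{i+1}}\cup\dots\cup L_{\nu_j}\cup W_{\nu_j}$$
is connected and properly contains $W_{\nu_j}$. So some edge joins $W_{\nu_j}$ to a vertex $v$ of this hyperedge outside $W_{\nu_j}$.

For $i<h\le j$, we have $W_{\nu_j}\subseteq V_{\nu_h}$ and $\nu_h$ is unserved, so $v\notin L_{\nu_h}$. Hence $v\in W_{\nu_i}$. The $t$ blocks therefore form a $K_t$ minor. ∎

### 4.3 Satisfiable formulas

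**Lemma 7.** If $\varphi$ is satisfiable, $H(\varphi,t)$ has an outerplanar support.

**Proof.** Fix a path $P$ on $W$ that satisfies $D$. Use its order to order $W$ and every block. For each demand $(p,\Lambda)$, choose a neighbour of $p$ on $P$ that lies in $\Lambda$, and call it the *target* of the demand.

We build a graph $Q$ that is at all times a polygon with non-crossing chords, and hence outerplanar. We use one operation. Let $ab$ be a side of the polygon and let $Z=(z_1,\dots,z_r)$ be a sequence of new vertices.

> $\operatorname{Fan}(a,b;Z)$: add the path $a,z_1,\dots,z_r$, and join every $z_i$ to $b$.

We call $b$ the *centre* of the fan. The side $ab$ becomes a chord, and the boundary now follows $a,z_1,\dots,z_r,b$. All other sides remain sides. If $Z$ is empty, nothing changes.

Start with a cycle through the root block, in its order. Process the non-leaf nodes, parents before children. We maintain the following invariant: once a block has been inserted, its consecutive vertices are joined by sides of the polygon until its node is processed.

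To process $\nu$, do the following for each edge $pq$ of $P$, where $p$ precedes $q$.

1. Concatenate the ordered blocks $W_{\nu d}$ for all demands $d$ with owner $p$ and target $q$. Call this sequence $Z$, and apply $\operatorname{Fan}(p_\nu,q_\nu;Z)$.
2. Let $z$ be the last vertex of $Z$, or let $z=p_\nu$ if $Z$ is empty. Then $zq_\nu$ is a side, and $z\in T_\nu(p)$.
3. Concatenate the ordered blocks $W_{\nu d}$ for all demands $d$ with owner $q$ and target $p$. Call this sequence $Z'$, and apply $\operatorname{Fan}(q_\nu,z;Z')$.

This inserts each child block exactly once and preserves the invariant.

For a non-root node $\mu$, let $b_\mu$ be the centre of the fan that inserted $W_\mu$. The final graph has three properties.

* **(i)** Every block is connected. For non-root $\mu$, every vertex of $W_\mu$ is adjacent to $b_\mu$.
* **(ii)** For non-root $\mu$, we have $b_\mu\in L_\mu$. Indeed, in step 1 the target is $q$ and the centre is $q_\nu\in T_\nu(q)$. In step 3 the target is $p$ and the centre is $z\in T_\nu(p)$.
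* **(iii)** For non-leaf $\nu$, the vertex $p_\nu$ together with the blocks $W_{\nu d}$, for $d$ owned by $p$, induces a connected graph. Indeed, these blocks make up at most two paths, each attached to $p_\nu$.

*Hyperedges of type (E1).* We use induction from the leaves, where territories are singletons. For non-leaf $\nu$, the territory $T_\nu(p)$ is the union of the connected set in (iii) and the territories $T_{\nu d}(q)$, where $d$ is owned by $p$ and $q\in W$. Each of the latter is connected by induction and meets the set in (iii) at $q_{\nu d}$. So $T_\nu(p)$ is connected.

*Hyperedges of type (E2).* The case $s=0$ is in (i). For $s\ge1$, begin with the connected set $W_{\nu_0}$ and add $L_{\nu_1},\dots,L_{\nu_s}$ in order.

The set $L_{\nu_i}$ is a union of connected territories, each containing a vertex of $W_{\nu_{i-1}}$. For $i=1$, that vertex is already present. For $i\ge2$, it is adjacent to $b_{\nu_{i-1}}$ by (i), and $b_{\nu_{i-1}}\in L_{\nu_{i-1}}$ is already present by (ii). So each addition preserves connectivity. Finally, every vertex of $W_{\nu_s}$ is adjacent to $b_{\nu_s}\in L_{\nu_s}$.

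Thus $Q$ is a support. ∎

### 4.4 The hardness theorems

**Proof of Theorem 1.** For fixed $t$, the hypergraph $H(\varphi,t)$ is constructed in polynomial time by (2). Apply Lemmas 6 and 7. ∎

**Proof of Theorem 3(b).** We may assume $\ell\ge36$. Take $t=\lceil\sqrt\ell\rceil\ge6$. Then $6t^2\ell\le t^5$, so (2) gives $\log n\le5t\log t$. The function $x/\log x$ is increasing for $x\ge3$, and $\log n\ge3$. Therefore
$$\frac{\log n}{\log\log n}\le\frac{5t\log t}{\log(5t\log t)}\le5t.$$
By Lemmas 6 and 7, an algorithm as in the statement, applied to $H(\varphi,t)$, decides whether $\varphi$ is satisfiable. The total running time is
$$n^{O(1)}=2^{O(\sqrt\ell\log\ell)}=2^{o(\ell)},$$
contradicting ETH. ∎

## 5. The matching algorithm

For $S\subseteq V$, call $X\subseteq V$ a *balanced separator for $S$* in $H$ if every component of $H-X$ contains at most $|S|/2$ vertices of $S$.

Put $w=k+1$. In a graph of treewidth at most $k$, every vertex set has a balanced separator of size at most $w$ [7, Section 7.6]. If $Q$ is a support of $H$, then every component of $H[U]-X$ is connected in $Q[U]-X$. Consequently:

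> If $\operatorname{stw}(H)\le k$, then for all $S\subseteq U\subseteq V$, the set $S$ has a balanced separator of size at most $w$ in $H[U]$.

The algorithm finds such separators by exhaustive search. If a search fails, it reports $\operatorname{stw}(H)>k$. From now on we assume that all searches succeed.

The usual recursion adds $w$ to the width each time it halves the vertex set. We will divide the vertex set by a power of $\log n$ while adding only $3w$.

In $H[U]$, a set $g\subseteq U$ *guards* $P\subseteq U$ if every hyperedge that meets both $P$ and $U\setminus P$ also meets $g$. The guard may have vertices both inside and outside $P$. This notion is dual to the covers used in hypertree and hyperbranch decompositions [1]. We keep guards small by the balancing technique of Robertson and Seymour [15].

**Lemma 8.** Given $R\subseteq U\subseteq V$ and an integer $h\ge1$, one can use $O(16^h)$ separator searches to partition $U$ into at most $4\cdot16^h$ parts such that each part $P$ satisfies
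$$|P|\le\max\{w,|U|/2^h\},\qquad |P\cap R|\le\max\{w,|R|/2\},$$
and comes with a guard $g_P$ in $H[U]$ of size at most $3w$.

**Proof.** Suppose $g$ guards $P$, and let $S\subseteq U$. We *split $(P,g)$ along $S$* as follows.

Find a balanced separator $X$ for $S$ in $H[U]$, with $|X|\le w$. Group the components of $H[U]-X$ into three possibly empty sets $A_1,A_2,A_3$, each containing at most $|S|/2$ vertices of $S$. To do so, repeatedly merge the two groups with the fewest vertices of $S$ while at least four groups remain. Replace $(P,g)$ by the pairs
$$(P\cap X,\ X),\qquad \bigl(P\cap A_i,\ X\cup(g\cap A_i)\bigr)\quad(i=1,2,3),$$
discarding those whose part is empty.

Clearly $X$ guards $P\cap X$. Now let a hyperedge $e$ of $H[U]$ meet both $P\cap A_i$ and its complement. If $e$ misses $X$, then $e\subseteq A_i$, so $e$ has a vertex outside $P$. It therefore meets $g$, and it does so in $A_i$. Thus each new pair again consists of a part and a guard for it.

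Start with $(U,\emptyset)$ and split along $R$. This gives at most four parts. They satisfy the required bound on $|P\cap R|$ and have guards of size at most $w$.

Now perform $h$ rounds. In each round, first split every pair along its own part, and then split every resulting pair along its own guard.

A round multiplies the number of parts by at most 16. It replaces a part $P$ by parts of size at most $\max\{w,|P|/2\}$. If guards have size at most $3w$ before the round, they have size at most $4w$ after the first split, and at most $w+4w/2=3w$ after the second. All the bounds follow. ∎

A *supporting decomposition* of a hypergraph is a tree decomposition of one of its supports. We may always take that support to be the graph in which two vertices are adjacent exactly when they share a bag.

**Proof of Theorem 3(a).** Assume $n\ge4$, and put
$$h=\left\lceil\tfrac18\log\log n\right\rceil,\qquad y=12w\cdot16^h\le192\,w\sqrt{\log n}.$$

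We define a procedure $\operatorname{Build}(U,R)$ for $R\subseteq U$ with $|R|\le2y$. It returns a rooted supporting decomposition of $H[U]$ whose root bag contains $R$.

If $|U|\le w$, return the single bag $U$. Otherwise:

1. Apply Lemma 8, and let $Y=\bigcup_P g_P$. Then $|Y|\le y$.
2. Create a root bag $R\cup Y$.
3. For each part $P$, call $\operatorname{Build}(P,R_P)$ with $R_P=(R\cup Y)\cap P$.
4. Add $g_P$ to every bag of the decomposition returned for $P$, and attach its root to the new root.

The recursive calls are allowed, since
$$|R_P|\le\max\{w,|R|/2\}+y\le2y.$$

*The bags containing a vertex form a subtree.* Let $v\in P$. If $v\notin R\cup Y$, then $v$ occurs only in the decomposition for $P$, and induction applies. Otherwise $v$ occurs in the new root bag. Since $v\in R_P$, it also occurs in the root bag of the decomposition for $P$. Its remaining occurrences come from step 4, and they fill entire subtrees attached to the new root. So its occurrences are connected.

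*Every hyperedge $e$ of $H[U]$ is connected.* If $e$ lies in one part, induction applies. Otherwise take any $v\in e$, and let $P$ be its part. The guard $g_P$ contains a vertex of $e$, and by step 4 this vertex shares a bag with $v$. Thus every vertex of $e$ belongs to, or is adjacent to, the set $e\cap Y$. That set is a clique because it lies in the root bag.

*Width and running time.* Run $\operatorname{Build}(V,\emptyset)$. The recursion has depth at most $\lceil(\log n)/h\rceil$. A bag has size at most $3y$ when it is created, and it gains at most $3w$ vertices at each level above it. So every bag has size at most
$$3y+3w\left\lceil\frac{\log n}{h}\right\rceil=O\!\left(k\frac{\log n}{\log\log n}\right).$$
The calls at any one level have disjoint nonempty vertex sets, so there are $O(n\log n)$ calls. Each makes $O(\sqrt{\log n})$ separator searches, and each search takes time $n^{O(k)}\operatorname{poly}(|\mathcal E|)$. ∎

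## 6. Optimal supports for non-piercing families

A family of vertex sets of a graph $G$ is *non-piercing* if every member, and every nonempty difference of two members, induces a connected subgraph.

For two such families $\mathcal A$ and $\mathcal B$, the *intersection hypergraph* $I(\mathcal A,\mathcal B)$ has vertex set $\mathcal A$. For each $B\in\mathcal B$ it has the hyperedge
$$\{A\in\mathcal A:A\cap B\ne\emptyset\}.$$
The *primal* case is the one in which $\mathcal A$ consists of singletons. The *dual* case is the one in which $\mathcal B$ consists of all singletons.

Section 5 used small separators in the hypergraphs $H[U]$. If all traces $H|_U$ have small separators, the dependence on $n$ disappears. The proof adapts the Robertson–Seymour recursion [15].

**Lemma 9.** Suppose that for all $S\subseteq U\subseteq V$, the set $S$ has a balanced separator of size at most $w$ in $H|_U$. Then $\operatorname{stw}(H)\le3w$.

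**Proof.** We prove the following by induction on $|U|$. For every $R\subseteq U$ with $|R|\le2w$, the trace $H|_U$ has a supporting decomposition with bags of size at most $3w+1$ whose root bag contains $R$.

If $|U|\le3w+1$, use one bag. Otherwise extend $R$ to a set $S\subseteq U$ of size $2w+1$. Take a balanced separator $X$ for $S$ in $H|_U$, with $|X|\le w$. For each component $C$ of $H|_U-X$, put
$$U_C=C\cup X,\qquad R_C=(S\cap C)\cup X.$$
Then $|R_C|\le2w$. Also, $U_C$ contains at most $2w$ vertices of $S$, so $U_C\ne U$.

Apply induction to each $(U_C,R_C)$, and attach the resulting roots to a new root bag $S\cup X$. This is a tree decomposition, because different sets $U_C$ intersect only in $X$, and $U_C\cap(S\cup X)=R_C$.

Let $e$ be a hyperedge of $H|_U$. If $e$ misses $X$, it lies in one component and is connected by induction. Otherwise every set $e\cap U_C$ is connected by induction and contains the nonempty set $e\cap X$. So their union $e$ is connected. ∎

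For the rest of this section, assume $\operatorname{tw}(G)\le t$, and put
$$I=I(\mathcal A,\mathcal B),\qquad \beta=\binom{t+1}{\lfloor(t+1)/2\rfloor}.$$
Like Raman and Singh [14], we compare members by their intersections with a separator of $G$. We treat an entire chain of such intersections at once.

**Lemma 10.** Let $V(G)$ be the disjoint union of $Z,V_1,V_2$, where $|Z|\le t+1$ and no edge joins $V_1$ to $V_2$. There is a set $\mathcal X\subseteq\mathcal A$ with $|\mathcal X|\le3\beta$ and the following property. For each component $\mathcal C$ of $I-\mathcal X$, there is an $i\in\{1,2\}$ such that every member of $\mathcal C$ is contained in $V_i\cup\bigcup\mathcal X$.

**Proof.** By the theorems of Sperner and Dilworth, the subsets of $Z$ can be partitioned into at most $\beta$ chains under inclusion. Assign each member of $\mathcal A$ or $\mathcal B$ to the chain that contains its intersection with $Z$.

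For each chain to which some member of $\mathcal A$ is assigned, choose such a member $A^*$ with $A^*\cap Z$ largest. Call it a *representative* and put it in $\mathcal X$.

If $A\in\mathcal A$ is assigned to the same chain, then $A\setminus A^*$ avoids $Z$ and is connected or empty. It therefore lies in $V_1$ or in $V_2$. Give $A$ a label $i$ such that
$$A\subseteq V_i\cup A^*.\tag{3}$$

Call $B\in\mathcal B$ *mixed* if it meets members of both labels but meets no representative. By (3), a mixed set contains a vertex of $V_1\cap\bigcup\mathcal A$ and a vertex of $V_2\cap\bigcup\mathcal A$.

For each chain to which a mixed set is assigned, choose such a set $B^*$ with $B^*\cap Z$ smallest. For $i=1,2$, choose $v_i\in B^*\cap V_i\cap\bigcup\mathcal A$, and add to $\mathcal X$ a member of $\mathcal A$ that contains $v_i$. Now $|\mathcal X|\le3\beta$.

Let $B$ be any mixed set assigned to this chain. Then $B^*\setminus B$ avoids $Z$ and is connected or empty, so it cannot contain both $v_1$ and $v_2$. Hence $B$ contains one of them and meets a member of $\mathcal X$.

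It follows that no hyperedge of $I-\mathcal X$ has members of both labels. Each component therefore has a single label, and (3) completes the proof. ∎

**Lemma 11.** Every $\mathcal S\subseteq\mathcal A$ has a balanced separator of size at most $10\beta$ in $I$.

**Proof.** If $|\mathcal S|\le1$, take $\mathcal S$ itself. Otherwise call a subfamily of $\mathcal A$ *heavy* if it contains more than half of $\mathcal S$. A heavy subfamily has at least two members, and any two heavy subfamilies intersect.

Take a tree decomposition of $G$ of width at most $t$ whose tree has maximum degree at most three. Write $\chi(x)$ for the bag at node $x$. For a tree edge $f=xy$, the set $\chi(x)\cap\chi(y)$ separates the remaining vertices of $G$ into an $x$-side and a $y$-side. Let $\mathcal X_f$ be the set given by Lemma 10 for this separation.

If some $I-\mathcal X_f$ has no heavy component, we are done. Otherwise orient each edge $f$ towards a side that Lemma 10 gives for its unique heavy component. Some node $x$ has all its incident edges directed towards it.

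Let $\mathcal X$ be the union of the sets $\mathcal X_f$ over the edges $f$ at $x$. For each $v\in\chi(x)\cap\bigcup\mathcal A$, add to $\mathcal X$ one member of $\mathcal A$ that contains $v$. Then
$$|\mathcal X|\le9\beta+t+1\le10\beta.$$

Suppose $I-\mathcal X$ has a heavy component $\mathcal C$. For each edge $f$ at $x$, it is contained in the heavy component of $I-\mathcal X_f$. Take $A\in\mathcal C$ and $v\in A$. If $v\in\chi(x)$, then $v\in\bigcup\mathcal X$ by construction. Otherwise $v$ lies on the side away from $x$ of some edge $f$ at $x$. The orientation of $f$ then gives $v\in\bigcup\mathcal X_f$.

Thus $A\subseteq\bigcup\mathcal X$. Every $B\in\mathcal B$ that meets $A$ also meets a member of $\mathcal X$, so $A$ lies in no hyperedge of $I-\mathcal X$. Hence $\mathcal C=\{A\}$, which is not heavy. This contradiction shows that $\mathcal X$ is a balanced separator. ∎

**Proof of Theorem 4.** For $\mathcal U\subseteq\mathcal A$, the trace $I|_{\mathcal U}$ equals $I(\mathcal U,\mathcal B)$, and $\mathcal U$ is again non-piercing. So Lemma 11 applies to every trace, and Lemma 9 gives $\operatorname{stw}(I)\le30\beta$.

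For the lower bounds, let $t$ be large, let $Z$ be a set of size $t$, and put
$$\gamma=\binom{t}{\lfloor t/2\rfloor}=\Theta(2^t/\sqrt t).$$
Cubic expanders exist for all large even orders [3], and their treewidth is linear in their order [11]. So there is a cubic graph $F$ with at most $\gamma$ edges and treewidth $\Omega(\gamma)$.

*Primal case.* Let $G$ be the complete bipartite graph with sides $Z$ and $V(F)$. Choose distinct $\lfloor t/2\rfloor$-subsets $Z_e\subseteq Z$ for $e\in E(F)$. Put
$$\mathcal A=\{\{v\}:v\in V(F)\},\qquad\mathcal B=\{e\cup Z_e:e\in E(F)\}.$$

*Dual case.* Let $G$ be the complete bipartite graph with sides $Z$ and $E(F)$. Choose distinct $\lfloor t/2\rfloor$-subsets $Z_v\subseteq Z$ for $v\in V(F)$. Let $\delta(v)$ be the set of edges of $F$ at $v$. Put
$$\mathcal A=\{\delta(v)\cup Z_v:v\in V(F)\},$$
and let $\mathcal B$ consist of all singletons.

In both cases $\operatorname{tw}(G)\le t$. In the non-singleton family, every member and every difference of two distinct members meets both sides of $G$, and so is connected. Thus the families are non-piercing.

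Every edge of $F$ appears as a two-element hyperedge of $I$. Every support therefore contains a copy of $F$ and has treewidth $\Omega(2^t/\sqrt t)$. ∎

**Remark.** Raman and Singh also ask whether a host graph of treewidth two always yields a support of treewidth two. For primal supports, and hence for intersection supports, the answer is no. Take $G=K_{2,4}$ with sides $\{a,b\}$ and $\{1,2,3,4\}$. Let $\mathcal A$ consist of the singletons of the second side, and let $\mathcal B$ consist of
$$\{a,1,2\},\ \{a,1,3\},\ \{a,1,4\},\ \{b,2,3\},\ \{b,2,4\},\ \{b,3,4\}.$$
The difference of two distinct members is a singleton or meets both sides, so $\mathcal B$ is non-piercing. The only support is $K_4$.

## 7. Remaining questions

The reduction in Section 4 uses large hyperedges. It does not determine the complexity of outerplanar supports when hyperedges have bounded size. Theorem 3 determines the optimal dependence on $n$ for each fixed $k$, but we have not shown that the product $k\log n/\log\log n$ is necessary when $k$ grows as well.
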